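# The exact finiteness threshold for decompositions of algebraic integers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van Gent proved that an algebraic integer of square norm less than $2\sqrt e$ has finitely many decompositions, and Chinburg that one of square norm greater than $4$ has infinitely many. The range in between was left open. We replace $2\sqrt e$ by an explicit threshold in $[2\sqrt e,4)$ that depends on $\gcd(\gamma,2)$, and we prove that it is optimal for every value of this gcd. In particular, $2\sqrt e$ is the best absolute constant. Below the threshold we bound the number of decompositions independently of the degree, sharply up to a logarithm. We also show that the square norms of indecomposable algebraic integers are dense in $[1,4]$.

## 1. Introduction

For $x\in\overline{\mathbb Q}$, let $q(x)$ be the mean of $|\sigma x|^2$ over the complex conjugates of $x$. This is a positive definite quadratic form, with inner product $\langle\cdot,\cdot\rangle$. A *decomposition* of $\gamma\in\overline{\mathbb Z}$ is an ordered pair $(\beta,\beta')\in\overline{\mathbb Z}^2$ with $\beta+\beta'=\gamma$ and $\langle\beta,\beta'\rangle\ge0$. A nonzero $\gamma$ is *indecomposable* if its only decompositions are $(0,\gamma)$ and $(\gamma,0)$. Writing a pair as $(\gamma/2+x,\gamma/2-x)$ identifies the decompositions of $\gamma$ with
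$$\{x\in\gamma/2+\overline{\mathbb Z}:\ q(x)\le q(\gamma/2)\}.\tag{1}$$

### Previously known results

The following results are in van Gent's paper [12]; see also his thesis [13, Chapter 3]. I know of no later improvement.

* If $q(\gamma)<2\sqrt e\approx3.297$, then $\gamma$ has finitely many decompositions. This is the main theorem, [12, Theorem 1.4]. The bound its proof gives depends on the field $\mathbb Q(\gamma)$.
* If $q(\gamma)>4$, then $\gamma$ has infinitely many decompositions (Chinburg, [12, Theorem 1.2]).
* The supremum of $q$ on indecomposable elements lies in $[2\sqrt2,4]$, and the covering radius of $\overline{\mathbb Z}$ lies in $[2^{-1/4},1]$ ([12, Theorem 1.6 and §13]).

Van Gent asks what happens between $2\sqrt e$ and $4$, and what this supremum is.

### New results

A *denominator* of $\alpha\in\overline{\mathbb Q}$ is a generator $b$ of the principal ideal $\{y\in\overline{\mathbb Z}:y\alpha\in\overline{\mathbb Z}\}$. We say that $\gamma\in\overline{\mathbb Z}$ has *type* $b$ if $\gamma/2$ has denominator $b$, that is, if $b=2/\gcd(\gamma,2)$ up to a unit. Unit type is trivial: a nonzero $\gamma\in2\overline{\mathbb Z}$ has $q(\gamma)\ge4$, and (1) contains all roots of unity.

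For a nonzero nonunit $b\in\overline{\mathbb Z}$, put
$$\delta=\frac{\log|\operatorname{Nm}_{\mathbb Q(b)/\mathbb Q}b|}{[\mathbb Q(b):\mathbb Q]}>0,$$
and define $\tau\ge0$, $c$ and $\Lambda=\Lambda(\delta)$ by
$$\frac12\int_0^1\frac{s(1-s)}{\tau+s}\,ds=\min\big(\delta,\tfrac14\big),\qquad \log c=-\int_0^12s\log(\tau+s)\,ds,\qquad \Lambda=c\big(\tau+\tfrac12\big).\tag{2}$$

For $\delta\ge\frac14$ we have $\tau=0$ and $4\Lambda=2\sqrt e$. As $\delta$ decreases from $\frac14$ to $0$, the parameter $\tau$ increases to $\infty$ and **$4\Lambda$ increases strictly from $2\sqrt e$ to $4$**. Indeed, $\log\Lambda=\int_0^12s\log\frac{\tau+1/2}{\tau+s}\,ds$ tends to $0$, and its derivative $\frac1{\tau+1/2}-\int_0^1\frac{2s}{\tau+s}\,ds$ is positive for $\tau>0$ by Jensen's inequality. For example, $\delta=\frac34-\log2$ gives $\tau=1$ and $4\Lambda=6/\sqrt e\approx3.639$.

**Theorem A.** *Let $b\in\overline{\mathbb Z}$ be a nonunit dividing $2$.*

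1. *Every $\gamma$ of type $b$ with $q(\gamma)<4\Lambda$ has finitely many decompositions. Their number $n$ satisfies*
$$\frac n{1+\log n}\le\frac{8\sqrt e}{4\Lambda-q(\gamma)}.$$
2. *The values $q(\gamma)$, for $\gamma$ of type $b$ with infinitely many decompositions, are dense in $[4\Lambda,\infty)$.*
3. *For every $n\ge1$, some $\gamma$ of type $b$ has at least $2n$ decompositions and*
$$q(\gamma)<4\Lambda\exp\Big(-\frac1{6n(2\tau+1)^2}\Big).$$

**Corollary B.** *The constant $2\sqrt e$ in van Gent's theorem cannot be increased. If $D(\varepsilon)$ is the largest number of decompositions of an algebraic integer with $q(\gamma)\le2\sqrt e\cdot e^{-\varepsilon}$, then*
$$2\Big\lfloor\frac1{6\varepsilon}\Big\rfloor\le D(\varepsilon)\le(1+o(1))\frac1\varepsilon\log\frac1\varepsilon\qquad(\varepsilon\to0^+).$$

Behind Theorem A is a sharp mean-square analogue of the Fekete–Szegő theorem, valid for all denominators.

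**Theorem C.** *Let $b\in\overline{\mathbb Z}$ be any nonzero nonunit.*

1. *If $\alpha$ has denominator $b$ and $x_1,\dots,x_n\in\alpha+\overline{\mathbb Z}$ are distinct, with $n\ge2$, then*
$$\frac1n\sum_iq(x_i)\ge\Lambda-2\sqrt e\,\frac{1+\log n}n.$$
2. *For every $\varepsilon>0$ there is an $\alpha$ with denominator $b$ such that infinitely many $x\in\alpha+\overline{\mathbb Z}$ have $q(x)\le\Lambda+\varepsilon$.*

Chinburg's constant is also optimal.

**Theorem D.** *The values of $q$ on indecomposable algebraic integers are dense in $[1,4]$, so their supremum is $4$. The covering radius of $\overline{\mathbb Z}$ is $1$.*

Thus every open subinterval of $(2\sqrt e,4)$ contains square norms both of indecomposable elements and of elements with infinitely many decompositions. We do not remove the logarithm in Corollary B. Nor do we give an algorithm that classifies an individual $\gamma$ with $4\Lambda\le q(\gamma)\le4$.

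### Method and credit

Theorem C(1) combines a discriminant inequality with a norm inequality. Schur [8] and Siegel [9] introduced this approach for the trace problem, and we use its dual form as in Orloski–Sardari–Smith [6].

For sharpness we need algebraic integers whose conjugates nearly follow the extremal measure. Smith [10] showed that realizing a measure amounts to an infinite family of inequalities, one for each integral polynomial. This was extended by Orloski–Sardari [5], Burgos Gil–Menares–Qu–Sombra [3] and Qu–Yang [7]. The difficulty is to satisfy all these inequalities at once.

The main new step is Proposition 5. It achieves this, up to an arbitrarily small error, by building the centre $\alpha$ one digit at a time at the primes dividing $b$. Section 5 then proves the approximate realization statement we need. It uses Smith's idea of applying Minkowski's second theorem, together with the rounding of Fekete and Szegő [4].

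## 2. Notation and the extremal measure

Let $v$ be a prime or $\infty$, and put $\mathbb C_\infty=\mathbb C$. For an expression in finitely many algebraic numbers, $\operatorname{av}_v$ denotes its average over the embeddings $\sigma:K\to\mathbb C_v$ of any number field $K$ containing them. We usually omit $\sigma$. Thus $q(x)=\operatorname{av}_\infty|x|^2$, and the product formula reads
$$\operatorname{av}_\infty\log|x|+\sum_p\operatorname{av}_p\log|x|=0\qquad(x\ne0).$$
The number $\alpha$ has denominator $b$ exactly when $\max(1,|\alpha|)=|b|^{-1}$ at all $p$-adic embeddings.

**Lemma 1.** *Let $K$ be a number field. Let $\phi:\operatorname{Hom}(K,\mathbb C)\to\mathbb R$ have mean zero and be invariant under complex conjugation. For every $\varepsilon>0$ there is a unit $u\in\overline{\mathbb Z}$ with $\big|\log|\sigma u|-\phi(\sigma|_K)\big|\le\varepsilon$ for all $\sigma:\overline{\mathbb Q}\to\mathbb C$.*

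*Proof.* By Dirichlet's unit theorem, for every integer $M\geq1$ some unit of $K$ has logarithmic embedding $M\phi+O_K(1)$. Take an $M$-th root, with $M$ large. ∎

Until Section 7, fix $b$, and with it $\delta,\tau,c,\Lambda$. Put $\rho(s)=\sqrt{c(\tau+s)}$ and $R=\rho(1)$. Let $\mu$ be normalized area measure on $\{\rho(0)\le|w|\le R\}$. Under $\mu$, the modulus $|w|$ is distributed as $\rho(s)$ with $s$ uniform on $[0,1]$. In particular $\int|w|^2d\mu=\Lambda$. The potential of $\mu$ is
$$U(z)=\int\log|z-w|\,d\mu(w)=\int_0^1\log\max(|z|,\rho(s))\,ds.$$
It is nondecreasing in $|z|$. It satisfies $U(z)\ge\log|z|$, with equality for $|z|\ge R$.

**Lemma 2.**

1. *We have $\int U\,d\mu=0$ and $U(0)=-\min(\delta,\frac14)$.*
2. *We have $1<R\le e^{1/4}$, so $c\le\sqrt e$ and $|U(z)|\le\frac14$ for $|z|\le R$. The function $U$ is $1$-Lipschitz.*
3. *For $z\ne0$ we have $|z|^2\ge\Lambda+2cU(z)+2c\tau(\log|z|+\delta)$.*

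*Proof.* (1) By (2), $\int U\,d\mu=\int_0^12s\log\rho(s)\,ds=0$. Integration by parts then gives
$$U(0)=\int_0^1(1-2s)\log\rho(s)\,ds=-\int_0^1\frac{s(1-s)}{2(\tau+s)}\,ds.$$

(2) Since $\sqrt s\,R\le\rho(s)<R$ for $s<1$, we have $\log R=\int_0^12s\log(R/\rho(s))\,ds\in(0,\frac14]$. The radial derivative of $U$ is $\mu\{|w|\le r\}/r$. This is $0$ for $r<\rho(0)$, is $s/\rho(s)\le1/R$ at $r=\rho(s)$, and is $1/r$ for $r>R$.

(3) Let $\varphi(r)=r^2-2c\tau\log r-2cU(r)$. Then
$$\frac{r\varphi'(r)}{2c}=\Big(\frac{r^2}c-\tau\Big)-\mu\{|w|\le r\}.$$
The last term is $r^2/c-\tau$ truncated to $[0,1]$. So $\varphi$ decreases up to $\rho(0)$, is constant up to $R$, and then increases. Its minimum is therefore
$$\int\varphi(|w|)\,d\mu=\Lambda-2c\tau U(0)=\Lambda+2c\tau\delta,$$
where we use that $\tau=0$ if $\delta\ge\frac14$. ∎

For $f\in\mathbb C[Z]$ of degree at most $n$, put
$$\|f\|_n=\sup_{z\in\mathbb C}|f(z)|e^{-nU(z)}.$$
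By the maximum principle for $f(z)/z^n$, the supremum may be taken over $|z|\le R$. We also have
$$\|fg\|_{n+n'}\le\|f\|_n\|g\|_{n'},\qquad\|Z^n\|_n\le1,\qquad\|f\|_{n+j}\le e^{j/4}\|f\|_n\quad(j\geq0).\tag{3}$$

**Lemma 3.** *For $n\ge1$ we have $\sum_{k=0}^n\log\|Z^k\|_n\le n$.*

*Proof.* Put $g(t)=-\int_t^1\log\rho(s)\,ds$. Then $U(z)\ge t\log|z|-g(t)$ for $0\le t\le1$, so $\log\|Z^k\|_n\le ng(k/n)$. We have $g(1)=0$ and $\int_0^1g=-\int_0^1s\log\rho(s)\,ds=0$. The total variation of $g$ is
$$\int_0^1|\log\rho|=2\int_0^1\log^+\rho-U(0)\le\tfrac34.$$
Comparing the Riemann sum with the integral gives $\sum_{k=0}^ng(k/n)\le\frac34$. ∎

## 3. Finiteness

For $a,x\in\overline{\mathbb Q}$, define the height
$$h_a(x)=\operatorname{av}_\infty U(x)+\sum_p\operatorname{av}_p\log^+|x-a|.$$
The next lemma is an elementary case of Zhang's inequality for the essential minimum [14].

**Lemma 4.** *If $x_1,\dots,x_n\in\overline{\mathbb Q}$ are distinct and $n\ge2$, then*
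$$\frac1n\sum_ih_a(x_i)\ge-\frac{1+\log n}n.$$
*In particular, $\{x:h_a(x)<-\eta\}$ is finite for every $\eta>0$.*

*Proof.* Let $\Delta=\det(x_i^k)_{1\le i\le n,\,0\le k<n}=\pm\prod_{i<j}(x_i-x_j)$. At a complex embedding we have $|x_i^k|\le\|Z^k\|_{n-1}e^{(n-1)U(x_i)}$. Hadamard's inequality and Lemma 3 give
$$\log|\Delta|\le\tfrac n2\log n+(n-1)+(n-1)\sum_iU(x_i).$$
At a $p$-adic embedding, $\log|\Delta|\le(n-1)\sum_i\log^+|x_i-a|$. By the product formula,
$$0\le\tfrac n2\log n+(n-1)+(n-1)\sum_ih_a(x_i).$$
The lemma follows because $n/2\le n-1$. ∎

**Proof of Theorems C(1) and A(1).** Let $\alpha$ have denominator $b$, and let $x\in\alpha+\overline{\mathbb Z}$. Then $h_\alpha(x)=\operatorname{av}_\infty U(x)$. Also $bx$ is a nonzero algebraic integer, so $\operatorname{av}_\infty\log|x|\ge-\delta$. Lemma 2(3) now gives
$$q(x)\ge\Lambda+2c\,h_\alpha(x).$$
Lemma 4 and $c\le\sqrt e$ prove C(1). Applying C(1) to any $n$ elements of (1) proves A(1). ∎

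**Proof of the upper bound in Corollary B.** Let $x_1,\dots,x_n$, with $n\ge2$, be distinct elements of (1). Then $q(x_i)\le r:=\frac12e^{1/2-\varepsilon}$. For $s>0$, Hadamard's inequality for the matrix $\big((\sqrt s\,x_i)^k/\sqrt{k!}\big)$ gives, at each complex embedding,
$$s^{\binom n2}|\Delta|^2\le\exp\Big(s\sum_i|x_i|^2\Big)\prod_{k<n}k!.$$
Here $\Delta$ is a nonzero algebraic integer. Take logarithms, average, and put $s=(n-1)/(2r)$. This gives
$$\binom n2\Big(\log(n-1)-\tfrac32+\varepsilon\Big)\le\sum_{k<n}\log k!=\tfrac12n^2\log n-\tfrac34n^2+O(n).$$
The last step is Stirling's formula in the form $\log k!=\int_k^{k+1}(t\log t-t)\,dt+O(1)$. Hence $(n-1)\varepsilon\le\log n+O(1)$ with an absolute constant, which implies the bound. ∎

## 4. Choosing the centre

Lemma 4 allows finitely many exceptional points. For a suitable centre there are none.

**Proposition 5.** *For every $\eta>0$ there is an $\alpha$ with denominator $b$ such that $h_\alpha(x)\ge-\eta$ for all $x\in\overline{\mathbb Q}$.*

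*Proof.* Choose an integer $m\geq1$ with $\delta/m\le\eta/2$, and choose $\pi\in\overline{\mathbb Z}$ with $\pi^m=b$. We will choose roots of unity $\omega_0,\dots,\omega_{m-1}$. Put
$$a_0=0,\qquad a_{j+1}=a_j+\omega_j\pi^{j-m},$$
$$H_j(x)=\operatorname{av}_\infty U(x)+\sum_p\operatorname{av}_p\log\max\big(|x-a_j|,\,|\pi|^{j-m}\big).$$
We arrange by induction that $H_j\ge-\eta$ on $\overline{\mathbb Q}$ for $0\le j\le m$.

For $x\ne0$, the inequality $U(z)\ge\log|z|$ and the product formula give $H_0(x)\ge0$. Also $H_0(0)=U(0)+\delta\ge0$.

Suppose that $j<m$ and $H_j\ge-\eta$. Since $H_j\ge h_{a_j}$, Lemma 4 shows that
$$S=\{x:H_j(x)<-\eta/2\}$$
is finite. Write $y_x=\pi^{m-j}(x-a_j)$. Then
$$H_{j+1}(x)-H_j(x)=\sum_p\operatorname{av}_p\log\frac{\max(|y_x-\omega_j|,|\pi|)}{\max(|y_x|,1)}.\tag{4}$$
Because $\max(|y_x-\omega_j|,1)=\max(|y_x|,1)$, each quotient lies between $|\pi|$ and $1$. So for any choice of $\omega_j$ we have $H_{j+1}\ge H_j-\delta/m$. This gives $H_{j+1}(x)\ge-\eta$ for $x\notin S$.

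Only the finitely many primes $p$ dividing the norm of $b$ contribute to (4). For these primes, consider all images in $\mathbb C_p$ of the numbers $y_x$ with $x\in S$. There are finitely many. Those of absolute value $1$ have residues of finite order in $\overline{\mathbb F}_p^\times$.

Choose a prime $\ell$ larger than all these orders and all these primes $p$, and let $\omega_j$ be a primitive $\ell$-th root of unity. Under each embedding in question, the residue of $\omega_j$ has order $\ell$. Therefore
$$|y_x-\omega_j|=\max(|y_x|,1)\qquad(x\in S).$$
By (4), $H_{j+1}(x)=H_j(x)\ge-\eta$ for $x\in S$. This completes the induction.

Put
$$\alpha=a_m=\frac{\omega_0+\omega_1\pi+\dots+\omega_{m-1}\pi^{m-1}}b.$$
The numerator is a unit modulo $\pi$, so $\alpha$ has denominator $b$. Finally, $h_\alpha=H_m$. ∎

## 5. Constructing algebraic integers near the centre

**Proposition 6.** *Let $0<\eta\le\frac12$ be so small that $\theta:=2\eta(3+\log(2/\eta))<\frac12$. Suppose that $h_\alpha\ge-\eta^2$ on $\overline{\mathbb Q}$, and let $K$ be any number field containing $\alpha$. Then there are $x\in\alpha+\overline{\mathbb Z}$ of arbitrarily large degree $N$ over $K$ whose monic minimal polynomial $F\in K[Z]$ satisfies, for every $\sigma:K\to\mathbb C$,*
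$$\|\sigma F\|_N\le e^{2\theta N},\qquad\text{and all roots of }\sigma F\text{ lie in }|z|<2.$$

It is important later that $\theta$ does not depend on $K$.

*Proof.* Put $d=[K:\mathbb Q]$ and $X=Z-\alpha$. Let $V_n$ be the real vector space of polynomials of degree at most $n$ over $K\otimes\mathbb R$, with norm $\|f\|_n=\max_\sigma\|\sigma f\|_n$. It contains the full lattice $L_n=\bigoplus_{j=0}^n\mathcal O_KX^j$.

*Step 1: a lower bound for norms.* For nonzero $f\in\mathbb C[Z]$ put $I(f)=\int\log|f|\,d\mu$. If $f=A\prod_i(Z-z_i)$, then $I(f)=\log|A|+\sum_iU(z_i)$. Since $\int U\,d\mu=0$, we have $I(f)\le\log\|f\|_n$ when $\deg f\le n$.

Now let $f\in K[Z]$ be nonzero, with roots $x_i$. Let $\mathfrak c(f)$ be the fractional ideal generated by its coefficients as a polynomial in $X$. Gauss's lemma and the product formula give
$$\frac1d\sum_\sigma I(\sigma f)-\frac1d\log\operatorname{Nm}\mathfrak c(f)=\sum_ih_\alpha(x_i)\ge-\eta^2\deg f.\tag{5}$$
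In particular, $\|f\|_n\ge e^{-\eta^2n}$ for every nonzero $f\in L_n$.

*Step 2: most successive minima are small.* Normalize Haar measure on $K\otimes\mathbb R$ so that $\mathcal O_K$ has covolume $1$. Give $V_n$ the product measure in the coefficients of the powers of $Z$. The change from $X$ to $Z$ is unipotent, so $L_n$ has covolume $1$.

The unit ball of $V_n$ contains every $\sum_kc_kZ^k$ with $|\sigma c_k|\le1/((n+1)\|Z^k\|_n)$ for all $\sigma$ and $k$. By Lemma 3, its volume is at least $e^{-O_K(n\log n)}$. By Minkowski's second theorem, the $d(n+1)$ successive minima $\lambda_i$ of $L_n$ satisfy
$$\sum_i(\log\lambda_i+\eta^2n)\le\eta^2dn^2+O_K(n\log n).$$
All terms on the left are nonnegative by Step 1. A term with $\lambda_i>e^{\eta n}$ exceeds $(\eta+\eta^2)n$, so for large $n$ there are at most $\eta dn$ such terms. Hence
$$B=\{f\in L_n\setminus\{0\}:\|f\|_n\le e^{\eta n}\}$$
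spans a $K$-vector space of dimension at least $(1-\eta)n+1$.

*Step 3: removing the common factor.* Let $G\in K[Z]$ be the gcd of $B$, and put $k=\max_{f\in B}\deg(f/G)$. Step 2 gives $k\ge(1-\eta)n$, and so $\deg G\le n-k\le\eta n$.

By (5) for $G$ and Minkowski's convex body theorem, there is a nonzero $\kappa\in\mathfrak c(G)$ with
$$\log|\sigma\kappa|\le I(\sigma G)+\eta^2n+O_K(1)\qquad\text{for all }\sigma.$$
By Gauss's lemma, $B'=\{\kappa f/G:f\in B\}$ is contained in $L_k$.

We bound the norms of its elements. Fix $|z|\le R$. For any $y\in\mathbb C$, the mean of $\log|w-y|$ over the circle $|w-z|=\eta$ is $\log\max(\eta,|z-y|)$. Since $R+\eta\le2$,
$$U(y)\le\log(R+|z-y|)\le\log(2/\eta)+\log\max(\eta,|z-y|).$$
So the mean of $\log|\sigma G|$ over that circle is at least $I(\sigma G)-\eta n\log(2/\eta)$. On the same circle, $\log|\sigma f|\le nU(z)+2\eta n$ for $f\in B$, because $U$ is $1$-Lipschitz.

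For $g=\kappa f/G$, subharmonicity of $\log|\sigma g|$ now gives
$$\log|\sigma g(z)|\le nU(z)+2\eta n+\eta^2n+\eta n\log(2/\eta)+O_K(1).$$
We have $nU(z)\le kU(z)+\eta n/4$, $\eta\le\frac12$ and $n\le2k$. So for large $n$,
$$\|g\|_k\le e^{\theta k}\qquad(g\in B').\tag{6}$$
Fix such an $n$. From now on, implied constants may depend on everything except $N$.

*Step 4: the covering radius of $L_N$.* The $K$-span of $B'$ contains a polynomial $P$ of degree exactly $k$. Since $B'$ has gcd $1$ and $K$ is infinite, the span also contains a polynomial $Q$ coprime to $P$.

For $N\ge2k-1$, every polynomial over $K$ of degree at most $N$ can be written $A_1P+A_2Q$ with $\deg A_2<k$. Then $A_1$ and $A_2$ both have degree at most $N-k$. Iterating, we find $M$ and $r\le2k-2$ with $N=Mk+r$ such that the products
$$g_1\cdots g_MX^i\qquad(g_j\in B',\ 0\le i\le r)$$
span all polynomials of degree at most $N$ over $K$.

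Multiply these products by a fixed integral basis of $K$. By (3) and (6), we obtain vectors of $L_N$ that span $V_N$ and have norm $O(e^{\theta N})$. Choose a basis among them and round coordinates. This shows that
$$\text{every point of }V_N\text{ is within }O(Ne^{\theta N})\text{ of }L_N.\tag{7}$$

*Step 5: rounding $Z^N$.* Choose a prime $p$ unramified in $K$. Choose $C$ such that every class in $K/p^2\mathcal O_K$ has a representative with all conjugates of modulus at most $C$. Choose an integer $\ell\ge1$ with $C2^{-\ell}\le\frac14$. Let $N$ be large, and so divisible that
$$\binom Nj\alpha^j\in p^2\mathcal O_K\qquad(1\le j\le\ell).$$
Put $N'=\lfloor(1-2\theta)N\rfloor$.

Since $Z^N=(X+\alpha)^N$, the polynomial $X^N+p-Z^N$ is congruent modulo $p^2L_{N-1}$ to one of degree less than $N-\ell$. For $j=N-\ell-1,\dots,N'+1$ in turn, subtract an element of $p^2\mathcal O_KX^j$ to reduce the coefficient of $Z^j$. Then use (7) to reduce the part of degree at most $N'$ modulo $p^2L_{N'}$. We obtain $F\in X^N+p+p^2L_{N-1}$ of the form
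$$F=Z^N+\sum_{N'<j<N-\ell}c_jZ^j+E,$$
where $|\sigma c_j|\le C$, $\deg E\le N'$ and $\|E\|_{N'}=O(Ne^{\theta N})$.

As a polynomial in $X$, $F$ is monic, integral, and Eisenstein at a prime above $p$. So its roots in the variable $Z$ lie in $\alpha+\overline{\mathbb Z}$ and have degree $N$ over $K$. By (3), $\|F\|_N=O(Ne^{3\theta N/2})$, which is at most $e^{2\theta N}$ for large $N$. For $|z|\ge2$ and large $N$,
$$\Big|\frac{\sigma F(z)}{z^N}-1\Big|\le C2^{-\ell}+O\big(Ne^{\theta N}4^{-\theta N}\big)<1.$$
Hence all roots lie in $|z|<2$. ∎

## 6. Sharpness

Let $T,T_1,T_2,\dots$ be independent random variables, uniform on $[c\tau,c(\tau+1)]\subset[0,4]$. This is the law of $|w|^2$ under $\mu$. Write $\mathbf E$ for expectation, so that $\mathbf ET=\Lambda$.

**Proposition 7.** *For every $\varepsilon>0$ there is an $\alpha_\varepsilon$ with denominator $b$ and the following property. For every number field $K\ni\alpha_\varepsilon$, there are infinitely many $x\in(\alpha_\varepsilon+\overline{\mathbb Z})\setminus K$, with all conjugates of modulus less than $2$, such that*
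$$M_1(\sigma)\le\Lambda+8\varepsilon\qquad\text{for every }\sigma:K\to\mathbb C,\tag{8}$$
$$\frac1{[K:\mathbb Q]}\sum_\sigma\big|M_k(\sigma)-\mathbf ET^k\big|\le C_k\varepsilon\qquad\text{for every }k\ge1.\tag{9}$$
*Here $M_k(\sigma)$ is the mean of $|x|^{2k}$ over the extensions of $\sigma$ to $K(x)$, and $C_k$ depends only on $k$.*

*Proof.* Choose $\eta$ as in Proposition 6 with $2\theta\le\varepsilon$. Let $\alpha_\varepsilon$ be given by Proposition 5 applied with $\eta^2$. Take $x$ and $F$ from Proposition 6, with $N\ge2$. By Theorem C(1), after discarding finitely many $x$ we may assume that $q(x)\ge\Lambda-\varepsilon$.

Let $z_1,\dots,z_N$ be the roots of $\sigma F$. Averaging $\log|\sigma F|\le N(U+\varepsilon)$ over the circle $|z|=r$ gives
$$J_\sigma(r):=U(r)+\varepsilon-\frac1N\sum_i\log\max(r,|z_i|)\ge0.$$
For $|z|\le2$ we have $|z|^{2k}=\int_0^24k^2r^{2k-1}\log^+(|z|/r)\,dr$. Therefore
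$$\int_0^24k^2r^{2k-1}J_\sigma(r)\,dr=\mathbf ET^k-M_k(\sigma)+2k4^k\varepsilon.$$

For $k=1$ this gives (8). It also shows that for $k=1$ the mean of the integral over $\sigma$ is $\Lambda-q(x)+8\varepsilon\le9\varepsilon$. For general $k$, the integral lies between $0$ and $k^24^{k-1}$ times the integral for $k=1$. This gives (9). ∎

Averaging (8) gives $q(x)\le\Lambda+8\varepsilon$, which **proves Theorem C(2)**.

To obtain decompositions, we multiply the coset by a unit adapted to finitely many of its elements.

**Lemma 8.** *Fix $n\ge1$ and a continuous function $w:[0,4]^n\to(0,\infty)$. Put $W=w(T_1,\dots,T_n)$, and suppose that $\mathbf E\log W=0$. For each $\varepsilon>0$ one can choose $x_1,\dots,x_n\in\alpha_\varepsilon+\overline{\mathbb Z}$ and a unit $u$ so that the $2n$ numbers $\pm x_i$ are distinct and, as $\varepsilon\to0$,*
$$q(u)\to\mathbf EW,\qquad q(ux_i)\to\mathbf E[WT_i].$$

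*Proof.* Put $K_0=\mathbb Q(\alpha_\varepsilon)$. Successively choose $x_i$ by Proposition 7 over $K_{i-1}$, and put $K_i=K_{i-1}(x_i)$. The numbers $\pm x_i$ are distinct because $x_i\notin K_{i-1}$.

Apply (9) to $x_n,x_{n-1},\dots,x_1$ in turn, using that all conjugates are bounded by $2$. For fixed $k_1,\dots,k_n\ge0$ this gives
$$\operatorname{av}_\infty\prod_i|x_i|^{2k_i}=\prod_i\mathbf ET^{k_i}+O(\varepsilon).$$
By the Weierstrass approximation theorem,
$$\operatorname{av}_\infty f(|x_1|^2,\dots,|x_n|^2)\to\mathbf Ef(T_1,\dots,T_n)\tag{10}$$
for every continuous $f$ on $[0,4]^n$.

Taking $f=\log w$ shows that $\log w(|x_1|^2,\dots,|x_n|^2)$ has mean $o(1)$. Lemma 1 therefore gives a unit $u$ with
$$|u|^2=(1+o(1))\,w(|x_1|^2,\dots,|x_n|^2),$$
uniformly over all complex embeddings. Now apply (10) to $f(t)=w(t)$ and $f(t)=w(t)t_i$. ∎

Assume now that $b\mid2$. For $x\in\alpha_\varepsilon+\overline{\mathbb Z}$ and a unit $u$, the number $\gamma=2ux$ is an algebraic integer of type $b$. Moreover,
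$$\gamma/2+\overline{\mathbb Z}=u(\alpha_\varepsilon+\overline{\mathbb Z}),$$
and this coset is stable under negation.

**Proof of Theorem A(2).** Let $t>\Lambda$. The function $s\mapsto\mathbf E[Te^{s(T-\Lambda)}]$ is continuous, equals $\Lambda$ at $0$, and tends to $\infty$ as $s\to\infty$. Choose $s>0$ where it equals $t$, and put $W=e^{s(T-\Lambda)}$. Then $\mathbf E\log W=0$, and
$$t-\Lambda\,\mathbf EW=\mathbf E[(T-\Lambda)(W-1)]>0.$$
Lemma 8 with $n=1$ gives $x_1$ and $u$ with $q(ux_1)\to t$. For small $\varepsilon$ it also gives
$$(\Lambda+8\varepsilon)\,q(u)<q(ux_1).$$

Now apply Proposition 7 over $K=\mathbb Q(\alpha_\varepsilon,u)$. By (8), infinitely many $x\in\alpha_\varepsilon+\overline{\mathbb Z}$ satisfy
$$q(ux)=\frac1{[K:\mathbb Q]}\sum_\sigma|\sigma u|^2M_1(\sigma)\le(\Lambda+8\varepsilon)\,q(u)<q(ux_1).$$
By (1), $\gamma=2ux_1$ has infinitely many decompositions. As $\varepsilon\to0$, we have $q(\gamma)\to4t$. ∎

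**Proof of Theorem A(3).** Put $\overline T=\frac1n\sum_iT_i$ and $Y=\overline T/\Lambda-1$. The variable $Y$ is symmetric, with variance $1/(3n(2\tau+1)^2)$. Since $\log(1+y)<y-y^2/2+y^3/3$ for nonzero $y>-1$,
$$\exp\mathbf E\log\overline T<\Lambda':=\Lambda\exp\Big(-\frac1{6n(2\tau+1)^2}\Big).$$
By monotone convergence, there is an $s>0$ with $A:=\exp\mathbf E\log(\overline T+s)<\Lambda'$.

Put $W=A/(\overline T+s)$. Then $\mathbf E\log W=0$, and by symmetry
$$\mathbf E[WT_i]=\mathbf E[W\overline T]\le A<\Lambda'.$$
For small $\varepsilon$, Lemma 8 gives $q(ux_i)<\Lambda'$ for all $i$. Choose $j$ with $q(ux_j)$ maximal, and put $\gamma=2ux_j$. Then $q(\gamma)<4\Lambda'$, and the set (1) contains the $2n$ distinct numbers $\pm ux_i$. ∎

**End of the proof of Corollary B.** Take $b=2$. Then $\delta=\log2>\frac14$, so $\tau=0$ and $4\Lambda=2\sqrt e$. Theorem A(2) gives the optimality of $2\sqrt e$. Theorem A(3) with $n=\lfloor1/(6\varepsilon)\rfloor$ gives the lower bound. ∎

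## 7. Indecomposable elements

**Proof of Theorem D.** Let $K=\mathbb Q(\sqrt{p_1},\dots,\sqrt{p_r})$, where the $p_i\equiv1\pmod8$ are distinct primes. Then $2$ splits into $2^r$ distinct primes of $K$. Let $\mathfrak b$ be the product of $j\ge1$ of them, and put $t=j/2^r$. The numbers $4^{1-t}$ are dense in $[1,4]$. So it suffices to find indecomposable elements with square norm arbitrarily close to $4^{1-t}$.

Let $\varepsilon>0$. By Lemma 1, the principal ideal $\mathfrak b\overline{\mathbb Z}$ has a generator $b$ such that $\gamma=2/b\in\overline{\mathbb Z}$ satisfies
$$\big|\log|\sigma\gamma|-(1-t)\log2\big|\le\varepsilon\qquad\text{for every complex embedding }\sigma.$$
Then $q(\gamma)\to4^{1-t}$ as $\varepsilon\to0$. We show that $\gamma$ is indecomposable when $\varepsilon$ is small in terms of $t$.

Let $(\beta,\gamma-\beta)$ be a decomposition, and put $y=1-b\beta$. This is a nonzero algebraic integer, since $b$ is not a unit. We have $q(\gamma y)=q(\gamma-2\beta)\le q(\gamma)$, so $q(y)\le e^{4\varepsilon}$. Now use $\operatorname{av}_\infty\log|y|\ge0$, the inequality $s^2-1-2\log s\ge2(\log^+s)^2$ for $s>0$, and Cauchy–Schwarz. We obtain
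$$\operatorname{av}_\infty\log^+|y|\le\sqrt{(e^{4\varepsilon}-1)/2}.\tag{11}$$

We play this against a congruence, as is usual in lower bounds for heights (compare [1] and [2, Chapter 4]). At a proportion $t$ of the $2$-adic embeddings we have $|b|=\frac12$. At these, $y\equiv1\pmod2$, and repeated squaring gives $y^{2^k}\equiv1\pmod{2^{k+1}}$. Fix $k$ with $t(k+1)\ge2$. If $y^{2^k}\ne1$, the product formula gives
$$2\log2\le t(k+1)\log2\le\operatorname{av}_\infty\log|y^{2^k}-1|\le\log2+2^k\operatorname{av}_\infty\log^+|y|.$$
For small $\varepsilon$ this contradicts (11). Hence $y^{2^k}=1$.

A root of unity of order $2^i$ with $i\ge2$ has $2$-adic distance $2^{-1/2^{i-1}}>\frac12$ from $1$. Therefore $y=\pm1$, that is, $\beta=0$ or $\beta=\gamma$. So $\gamma$ is indecomposable, and density follows. By Chinburg's theorem, the supremum is exactly $4$.

Finally, the covering radius is the supremum over $\alpha\in\overline{\mathbb Q}$ of $\inf_{x\in\alpha+\overline{\mathbb Z}}\sqrt{q(x)}$. It is at most $1$ by [12, §13], which rests on a theorem of Szegő [11] in the form of [4]. If $x\in2^{-1/k}+\overline{\mathbb Z}$, then $2^{1/k}x$ is a nonzero algebraic integer, so $q(x)\ge2^{-2/k}$. Letting $k\to\infty$ shows that the covering radius is $1$. ∎

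## References

1. F. Amoroso and R. Dvornicich, *A lower bound for the height in abelian extensions*, J. Number Theory 80 (2000), 260–272.
2. E. Bombieri and W. Gubler, *Heights in Diophantine Geometry*, Cambridge University Press, 2006.
3. J. I. Burgos Gil, R. Menares, B. Qu and M. Sombra, *Closing the gap around the essential minimum of height functions with linear programming*, arXiv:2601.18978.
4. M. Fekete and G. Szegő, *On algebraic equations with integral coefficients whose roots belong to a given point set*, Math. Z. 63 (1955), 158–172.
5. B. J. Orloski and N. Talebizadeh Sardari, *Limiting distributions of conjugate algebraic integers*, arXiv:2302.02872.
6. B. J. Orloski, N. Talebizadeh Sardari and A. Smith, *New lower bounds for the Schur–Siegel–Smyth trace problem*, arXiv:2401.03252.
7. B. Qu and C. Yang, *Limit distribution of algebraic integral points on curves*, arXiv:2609.39505.
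8. I. Schur, *Über die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten*, Math. Z. 1 (1918), 377–402.
9. C. L. Siegel, *The trace of totally positive and real algebraic integers*, Ann. of Math. 46 (1945), 302–312.
10. A. Smith, *Algebraic integers with conjugates in a prescribed distribution*, Ann. of Math. 200 (2024); arXiv:2111.12660.
11. G. Szegő, *Bemerkungen zu einer Arbeit von Herrn M. Fekete*, Math. Z. 21 (1924), 203–208.
12. D. M. H. van Gent, *Indecomposable algebraic integers*, arXiv:2111.00499.
13. D. M. H. van Gent, *Decompositions in algebra*, PhD thesis, Leiden University, 2024.
14. S. Zhang, *Small points and adelic metrics*, J. Algebraic Geom. 4 (1995), 281–300.
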